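# Strict inequality $z>1$ and front fluctuations for one-dimensional directed percolation depinning

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically an automaton version of directed percolation depinning (DPD), the standard lattice representative of the quenched Kardar-Parisi-Zhang class, at its one-dimensional depinning transition. We prove that the correlation length grows at most as $t^{1/(1+\kappa)}$ for some $\kappa>0$. The dynamic exponent is therefore strictly larger than one, which disproves for this model the long-standing prediction $z=1$. We also prove that the mean height and the roughness are both comparable to the width of critical directed percolation at the correlation length. This yields $\alpha=\beta z$, $\beta+\delta=1$, and $\beta<\alpha$. Finally, we determine the tails of the rescaled front fluctuations in the growth regime. They are bounded from below uniformly in time, so that no left tail exponent exists. If their distribution converges, then $\beta$ exists and the right tail exponent equals $1/(1-\beta)$.

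## I. Introduction

Fronts driven through a frozen random medium, such as a fluid invading paper, stay pinned until the driving reaches a threshold. At the threshold they roughen in a scale-invariant way [1,2]. One of the main universality classes for this behavior is named after the quenched Kardar-Parisi-Zhang (qKPZ) equation,

$$\partial_t h=F+\nu\nabla^2h+\tfrac{\lambda}{2}(\nabla h)^2+\eta(\boldsymbol r,h),\qquad\lambda>0, \tag{1}$$

where $F$ is the driving force and $\eta$ is time-independent disorder.

Much of what is known about this class comes from directed percolation depinning (DPD) models [3–5]. For substrate dimension $d=1$, their fronts are stopped by paths of directed percolation (DP). The roughness exponent is then identified with the DP ratio $\alpha=\nu_\perp/\nu_\parallel\approx0.6326$ [6].

The dynamics is less settled. Havlin *et al.* [7] argued that the dynamic exponent $z$ is the shortest-path exponent of isotropic percolation in $d$ dimensions. For $d=1$ this gives $z=1$ and a growth exponent $\beta=\alpha$, the values already proposed in Refs. [3,4]. Mukerjee *et al.* [8] questioned the argument and measured $z=1.10(2)$ for the Tang-Leschhorn automaton. More recently, Tajuelo-Valbuena *et al.* [9] simulated a qKPZ automaton with up to $10^7$ sites. They found $z=1.016(7)$, which they regard as compatible with $z=1$.

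Reference [9] also measured the distribution of the rescaled front fluctuations $\chi$ and found it to become time independent. Fits of the tails to $\exp(-c_\pm|\chi|^{\eta_\pm})$ gave $\eta_-=7.31(14)$ and $\eta_+=2.03(4)$. These values violate the relation $\eta_+=1/(1-\beta)$ known from the KPZ equation with time-dependent noise [10].

In this paper we settle these questions by proof for the bond version of the one-dimensional DPD model. The idea is that a flow path which does not turn back loses height, and loses it at a higher rate on smaller scales. A path that advances the front must thus turn back a positive fraction of the time on every scale, which makes its length superlinear. Deducing a dimension larger than one from tortuosity on all scales is an idea of Kesten and Zhang [11] and of Aizenman and Burchard [12]. Our main input is the box-crossing theorem for DP of Duminil-Copin, Tassion, and Teixeira [13].

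Section II defines the model and states the results. Section III treats the critical exponents and Sec. IV the fluctuations. We compare with earlier work in Sec. V and conclude in Sec. VI. Two appendixes complete the proofs.

## II. Model and observables

### A. The discrete model

The medium consists of the *cells* $(x,y)\in\mathbb Z^2$ with $x+y$ even. Each cell is joined by *links* to $(x\pm1,y+1)$. Links are independently blocked with probability $q$ and open otherwise. Let $\sigma_\pm(x,y)=+1$ if the link from $(x,y)$ to $(x\pm1,y+1)$ is open, and $\sigma_\pm(x,y)=-1$ if it is blocked. The front evolves as

$$h(x,t+1)=\max\Big\{h(x,t),\ \max_{\pm}\big[h(x\mp1,t)+\sigma_\pm\big(x\mp1,h(x\mp1,t)\big)\big]\Big\}. \tag{2}$$

The initial front is flat, with $h(x,0)=0$ for even $x$ and $h(x,0)=-1$ for odd $x$. Thus the fluid climbs through open links, flows downhill freely, and erodes overhangs. This is the diode-resistor form of DPD [14,15]. The depinning point is the threshold $q_c\approx0.6447$ of bond DP, and we set $q=q_c$ throughout.

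A *walk* is a finite sequence of three kinds of moves:

- a *rise* $(x,y)\to(x\pm1,y+1)$, allowed through an open link;
- a *descent* $(x,y)\to(x\pm1,y-1)$, always allowed;
- a *drop* $(x,y)\to(x,y-2)$, always allowed.

Its *duration* is the number of rises and descents. Its *gain* is its final height minus its initial height. By induction on $t$, a cell $(x,y)$ satisfies $y\le h(x,t)$ if and only if a walk of duration at most $t$ joins a cell of height $\le0$ to it. Erasing loops makes a walk self-avoiding, without changing its endpoints or increasing its duration.

### B. Observables

We work on the infinite line, which corresponds to the growth regime, and measure on even columns. Non-integer times are rounded down. The mean height, roughness, height-difference correlation function, and rescaled fluctuation are

$$\bar h(t)=\langle h(0,t)\rangle,\qquad w^2(t)=\operatorname{Var}h(0,t),$$

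$$C_2(r,t)=\big\langle[h(r,t)-h(0,t)]^2\big\rangle,\qquad\chi_t=\frac{h(0,t)-\bar h(t)}{w(t)}.$$

Following Ref. [9], for $0<a<1$ the correlation length $\xi_a(t)$ is the least even $r>0$ at which $C_2(r,t)$ reaches a fraction $a$ of its plateau value $2w^2(t)$.

Let $R_n$ be the right edge, after $n$ steps, of critical bond DP started from the half-line $(-\infty,0]$, and put $\mu_n=\langle R_n\rangle$. The exponents are defined, as limits of ratios of logarithms, by

$$\xi_a\sim t^{1/z},\qquad w\sim t^\beta,\qquad\bar h\sim t^{1-\delta},\qquad\mu_n\sim n^\alpha.$$

The theorem below does not assume that these limits exist. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

**Theorem.** *There are $\kappa>0$, $t_0$, and a nondecreasing function $\xi(t)\to\infty$ such that the following hold for $t\ge s\ge t_0$.*

*(i) The function $\xi$ satisfies*

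$$\xi(t)/\xi(s)\le C\,(t/s)^{1/(1+\kappa)}. \tag{3}$$

*Moreover, $\xi_a(t)\asymp\xi(t)$ as $t\to\infty$, for each fixed $a$.*

*(ii) $\bar h(t)\asymp w(t)\asymp\mu_{\xi(t)}$.*

*(iii) $\chi_t\ge-C$ almost surely. For all integers $1\le k\le t/t_0$,*

$$P\big[h(0,t)\ge Ck\,w(t/k)\big]\le e^{-k},\qquad P\big[h(0,t)\ge ck\,w(t/k)\big]\ge e^{-Ck}. \tag{4}$$

Whenever the exponents exist, it follows that

$$z\ge1+\kappa,\qquad\alpha=\beta z,\qquad\beta+\delta=1,\qquad\beta<\alpha.$$

**Corollary.** *If $\chi_t$ converges in distribution to a variable $\chi$, then $\beta$ exists, and*

$$-\ln P(\chi>x)\asymp x^{1/(1-\beta)}\qquad(x\to\infty).$$

### C. Barriers

Each link is crossed at its midpoint by one bond of the lattice $\{x+y\text{ odd}\}$. A *barrier* on $[x_1,x_2]$ is a path $\gamma(x_1),\dots,\gamma(x_2)$ of that lattice, with $\gamma(x+1)=\gamma(x)\pm1$, all of whose bonds cross blocked links. Barriers are the open paths of critical bond DP, with $x$ in the role of time.

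*A walk confined to $[x_1,x_2]$ that starts below a barrier on $[x_1,x_2]$ stays below it.* Indeed, the only move that could take it above is a rise across a bond of the barrier.

Conversely, let $\Gamma(x)$ be the greatest height in column $x$ reached by walks from $(x_1,y)$ confined to $[x_1,x_2]$. It is almost surely finite by Eq. (5) below. Since descents are free, $|\Gamma(x+1)-\Gamma(x)|=1$. The rise from the higher of these two cells into the other column must be blocked. Hence $\Gamma+1$ is a barrier, and it is the lowest one that starts above $(x_1,y)$. We call it the *envelope*.

Write $\Phi_{x_1,x_2}(y)=\Gamma(x_2)$, which is nondecreasing in $y$. By reflection, $G_n=\Phi_{0,n}(0)$ has the law of $-R_n$.

Boxes will have even corner coordinates. Boxes with disjoint interiors contain disjoint sets of links. A barrier contained in a box *spans* it if it joins the left and right sides. It *traverses* the box upward (downward) if it goes from bottom to top (top to bottom) as $x$ increases.

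A *scale* is a power of two $n\ge n_0$, where $n_0$ is a large constant. By the box-crossing theorem [13] (see Appendix A), there are $p\in(0,1/2)$ and positive even integers $W_n$ such that, at every scale, each of the following events has probability at least $p$.

- (B1) A barrier spans $[0,3n]\times[0,W_n]$.
- (B2) No barrier spans $[0,n]\times[0,4W_n]$.
- (B3) No barrier traverses $[0,3n]\times[0,W_n]$ upward. The same holds with "downward".

Stacking $k$ boxes of type (B1) gives

$$P\big(\text{no barrier spans }[0,3n]\times[0,kW_n]\big)\le(1-p)^k. \tag{5}$$

Appendix A deduces from (B1)–(B3) that, for some $\zeta_1>0$ and all scales $n\le N$,

$$W_N/W_n\ge c\,(N/n)^{\zeta_1},\qquad\langle G_n^2\rangle\le CW_n^2. \tag{6}$$

We also use the Harris and van den Berg-Kesten (BK) inequalities [16]. Finally, the DP edge speed equals $\inf_n\mu_n/n$ and vanishes at $q_c$ [17]. In particular, $\mu_n\ge0$.

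## III. 1D critical exponents

### A. Loss of height in a strip

We first show that even the best walk confined to a strip loses, on average, a height of order $W_n$.

**Lemma 1.** *We have $\mu_n\asymp W_n$. There is $\zeta_2<1$ such that, for all scales $n\le N$,*

$$W_N/W_n\le C\,(N/n)^{\zeta_2}. \tag{7}$$

*Proof.* Put $W=W_n$ and compare

$$X=\Phi_{0,2n}(W),\qquad X'=\Phi_{n,2n}\big(\Phi_{0,n}(W)\big).$$

Always $X\ge X'$. Since the two half-strips are independent, $\langle X-X'\rangle=2\mu_n-\mu_{2n}$.

Let $\gamma$ be the envelope on $[0,2n]$ from $(0,W)$, so that $\gamma(0)>W$. Impose five events. Each has the stated consequence, given the previous ones.

1. No barrier traverses $[0,2n]\times[0,W]$ downward. Then $\gamma>0$ everywhere.
2. No barrier spans $[n,2n]\times[0,3W]$. Then $\gamma(x)>3W$ for some $x\ge n$.
3. No barrier traverses $[0,2n]\times[2W,3W]$ upward. Then $\gamma>2W$ on $[0,n]$.
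4. No barrier spans $[0,n]\times[2W,6W]$. Then $\gamma(x)>6W$ for some $x\le n$.
5. No barrier traverses $[0,2n]\times[5W,6W]$ downward. Then $\gamma(2n)>5W$, so $X\ge5W$.

By (B2), (B3), and the Harris inequality, all five occur with probability at least $p^5$.

Require also that barriers span $[0,n]\times[W,2W]$ and $[n,2n]\times[3W,4W]$. This forces $X'<4W$. The interiors of these two boxes are disjoint from each other and from those of the five boxes above. Hence $X-X'\ge W$ with probability at least $p^7$, and

$$\mu_{2n}\le2\mu_n-p^7W_n.$$

As $\mu_{2n}\ge0$, this gives $\mu_n\ge p^7W_n/2$. Equation (6) gives $\mu_n\le CW_n$. Therefore $\mu_{2n}\le(2-c)\mu_n$, and iteration yields Eq. (7). ∎

### B. Switchbacks

An *$n$-crossing* is a walk that starts in a column $x_0\in n\mathbb Z$ and stops on first reaching one of the columns $x_0\pm n$. Any walk from the origin splits into successive $n$-crossings and a final incomplete piece. The splitting at a smaller scale refines the one at a larger scale.

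Put $\rho_n=2\lfloor\mu_n/8\rfloor$. For $n_0$ large, $\rho_n\asymp W_n$. A *switchback at $(i,j)$* is a walk that starts in column $in$ at height $\le j\rho_n$ and ends in the same column at height $\ge(j+1)\rho_n$.

**Lemma 2.** *Given $A,\varepsilon>0$, there is a power of two $M$ such that the following holds at every scale $n$ with probability at least $1-\varepsilon$. Every $Mn$-crossing from the origin with gain at least $-AW_{Mn}$ contains a switchback at some $(i,j)$ with $|i|<M$ and $|j|\le M^2$.*

*Proof.* By symmetry it suffices to treat crossings that exit on the right. Define

$$Y_0=0,\qquad Y_{i+1}=\Phi_{in,(i+1)n}(Y_i+2\rho_n).$$

The increments of $Y$ are independent and identically distributed. Their mean is $2\rho_n-\mu_n\le-\mu_n/2$ and their second moment is at most $C\mu_n^2$. By the Chebyshev and Markov inequalities, with probability at least $1-C/M$,

$$Y_M<-M\mu_n/4,\qquad\max_{i\le M}|Y_i|\le M^2\rho_n.$$

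By Lemma 1, $M\mu_n/4>AW_{Mn}$ for large $M$, uniformly in $n$.

On this event, take a crossing as in the statement. Let $y_i$ be its height on first reaching column $in$. Then $y_0=Y_0$ and $y_M>Y_M$. So there is $0\le i<M$ with $y_i\le Y_i$ and $y_{i+1}>Y_{i+1}$.

Let $y_i'$ be the height at the last visit to column $in$ before the walk first reaches $(i+1)n$. Between these two moments the walk is confined to $[in,(i+1)n]$, so $y_{i+1}\le\Phi_{in,(i+1)n}(y_i')$. Monotonicity forces $y_i'>Y_i+2\rho_n$. The stretch from $y_i$ to $y_i'$ is thus a switchback at $(i,\lceil Y_i/\rho_n\rceil)$. ∎

There are at most $6M^3$ positions $(i,j)$ in Lemma 2.

Given a power of two $K$, call an $N$-crossing *straight* if it splits into exactly $K$ crossings of scale $N/K$. Otherwise it splits into at least $K+2$ of them.

**Lemma 3.** *Given $A,\varepsilon>0$, there is $K\ge2$ with the following property. At every scale $N\ge Kn_0$, the probability that some straight $N$-crossing from the origin has gain at least $-AW_N$ is at most $\varepsilon$.*

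*Proof.* Take $M$ from Lemma 2 with $\varepsilon/2$. Let $K\ge M$, $n=N/M$, and $b=N/K$.

In a straight crossing, all visits to column $in$ belong to the single $b$-crossing that starts there. A switchback at $(i,j)$ is therefore confined to $[in-b,in+b]$. This is impossible if a barrier spans $[in-b,in+b]\times[j\rho_n,(j+1)\rho_n]$.

By Eq. (5), the probability that one of these boxes is not spanned is at most $6M^3(1-p)^{\lfloor\rho_n/W_b\rfloor}$. By Eq. (6), $\rho_n/W_b\ge c(K/M)^{\zeta_1}$. The bound is thus below $\varepsilon/2$ for large $K$. ∎

### C. Dynamic exponent

The next lemma shows that a long walk cannot keep its height while using mostly unlikely crossings. Its proof is a block decomposition of the kind used in first-passage percolation [18].

A *class* is a set of crossings specified only by their sequences of left and right steps. Given constants $A$ and $\varepsilon_0$, a class is *rare* at scale $n$ if

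$$P\big(\text{some $n$-crossing from the origin in the class has gain}\ge-AW_n\big)\le\varepsilon_0.$$

Define $\omega>0$ by $e^{-2\omega}=1-p$.

**Lemma 4.** *There are an integer $A$ with $(1-p)^A<1/2$, and constants $\varepsilon_0\in(0,1/2)$ and $B\ge1$, with the following property. Take any scale $n$, any class that is rare at that scale, and any $u\ge0$. With probability at least $1-Be^{-u}$, every self-avoiding walk from the origin satisfies*

$$m+\omega\,y/W_n\le Bm'+u. \tag{8}$$

*Here $y$ is its gain, $m$ is its number of complete $n$-crossings, and $m'$ is the number of these that lie outside the class.*

*Proof.* Put $W=W_n$ and split the walk into its $m+1$ pieces. Let $y_i$ be the height at the end of piece $i$. Set $j_0=0$, $j_i=\lceil y_i/W\rceil$, and $k_i=j_i-j_{i-1}$. The *skeleton* of the walk records $m$ and all the $k_i$. For each complete crossing it also records the direction and whether the crossing lies in the class.

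Fix a skeleton. Piece $i$ starts in a prescribed column at height $\le j_{i-1}W$. It stays within distance $n$ of that column and ends above $(j_i-1)W$. By Eq. (5), such a piece exists with probability at most

$$\pi(k_i),\qquad\text{where }\pi(k)=\min\{1,e^{-2\omega(k-1)}\}.$$

Suppose the piece lies in the class and $k_i\ge1-A$. Then the probability is also at most $\varepsilon_0$, because initial drops let us start it exactly at height $j_{i-1}W$.

These existence events are increasing in the open links. The pieces of a self-avoiding walk rise through disjoint sets of links. By the BK inequality, the probability that the skeleton is realized is at most the product of the bounds. Define

$$S=\sum_{k\in\mathbb Z}e^{\omega k}\pi(k)<\infty,\qquad S'=\sum_{k<1-A}e^{\omega k}+\sum_{k\in\mathbb Z}e^{\omega k}\min\{\pi(k),\varepsilon_0\}.$$

Choose $A$ large and $\varepsilon_0$ small, and then $B\ge2S$ large, so that $2e(S'+e^{-B}S)\le1/2$.

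If Eq. (8) fails, then $\exp\big(m+\omega\sum_ik_i-Bm'-u\big)>1$. Inserting this factor and summing over skeletons bounds the probability of failure by

$$e^{-u}S\sum_{m\ge0}\big[2e(S'+e^{-B}S)\big]^m\le2Se^{-u}.\qquad∎$$

From now on $A$, $\varepsilon_0$, and $B$ are fixed. We take $K$ from Lemma 3 with $\varepsilon=\varepsilon_0$, so that straight crossings are rare at scales $\ge Kn_0$.

Let $T_n$ be the least duration of an $n$-crossing from the origin with gain at least $-AW_n$. Define the crossing time

$$\tau_n=\min\{t:\ P(T_n\le t)>\varepsilon_0\}.$$

Clearly $\tau_n\ge n$, and Appendix A shows that $\tau_n<\infty$. By definition, the *fast* crossings, those of duration less than $\tau_n$, form a second rare class.

**Proposition 5.** *Define $\kappa>0$ by $K^{1+\kappa}=K+1/B$. There is a constant $D$ such that, for all scales with $N\ge Dn$,*

$$\tau_N\ge c\,(N/n)^{1+\kappa}\,\tau_n. \tag{9}$$

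*Proof.* Apply Lemma 4 at every scale $\ell\le N/D$, with $u=N/(4\ell)$. Apply it to the fast class and, when $\ell\ge Kn_0$, to the straight class. For a large power of two $D$, the total probability of failure is at most

$$2B\sum_{i\ge0}e^{-2^iD/4}\le\varepsilon_0.$$

Outside this event, take a self-avoiding $N$-crossing from the origin with gain $y\ge-AW_N$. Let $m(\ell)\ge N/\ell$ be its number of $\ell$-crossings. By Eq. (7), for $D$ large,

$$\omega\,y/W_\ell\ge-C(N/\ell)^{\zeta_2}\ge-N/(4\ell).$$

Equation (8) then gives $m'\ge m(\ell)/(2B)$ for each class.

For the straight class this implies

$$m(\ell/K)\ge Km(\ell)+2m'\ge K^{1+\kappa}m(\ell).$$

Iterating downward from the largest $\ell=K^jn\le N/D$ gives

$$m(n)\ge K^{j(1+\kappa)}\ge\big[N/(DKn)\big]^{1+\kappa}.$$

For the fast class at scale $n$, it implies that the duration is at least $\tau_n\,m(n)/(2B)$.

Thus $T_N$ lies below the right side of Eq. (9) with probability at most $\varepsilon_0$. The definition of $\tau_N$ gives the claim. ∎

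We now define

$$\xi(t)=\text{the largest scale $n$ with }\tau_n\le t,\qquad\Lambda(t)=W_{\xi(t)}.$$

Then $\xi$ is nondecreasing and unbounded, and $\tau_{2\xi(t)}>t$. For $s\le t$, put $n=2\xi(s)$ and $N=\xi(t)$. Either $N<Dn$, or Eq. (9) gives $t\ge\tau_N\ge c(N/n)^{1+\kappa}s$. In both cases Eq. (3) follows. Together with Eq. (7), it implies

$$\Lambda(t)/\Lambda(t/k)\le Ck^{\zeta_2}. \tag{10}$$

### D. Growth exponents

We bound the height from above and below. Let $k\ge1$ be an integer with $t/k$ larger than a suitable constant.

*Upper bound.* For even $H\ge0$, the event $h(0,t)\ge H$ means that a walk of duration at most $t$ joins a cell of height $\le0$ to $(0,H)$. Reflect the medium by $y\to H-y$, which preserves its law, and reverse the walk. Each move keeps its type. We obtain a walk from the origin with gain at least $H$ and the same duration, which we may take to be self-avoiding.

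Apply Lemma 4 to the fast class at scale $n=2\xi(t/k)$. Since $\tau_n>t/k$, we have $m'<k$. Therefore

$$P\big[h(0,t)\ge C(k+u)\Lambda(t/k)\big]\le Be^{-u}. \tag{11}$$

For $k=1$ this shows that $h(0,t)/\Lambda(t)$ has uniformly exponential tails, and hence bounded moments.

*Lower bound.* Put $s=t/k$ and $N=\xi(s)$. Take $M$ from Lemma 2 with $\varepsilon=\varepsilon_0/2$, and put $n=N/M$. Since $P(T_N\le s)>\varepsilon_0$, with probability at least $\varepsilon_0/2$ there is a switchback of duration at most $s$ at one of at most $6M^3$ positions.

These positions are equivalent under translations. After adding drops at both ends, we find that a walk of duration at most $s$ joins $(0,0)$ to $(0,\rho_n)$ with probability at least $\varepsilon_0/(12M^3)$.

We stack $k$ vertical translates of this event and apply the Harris inequality. As $\rho_n\ge c\Lambda(s)$, this gives

$$P\big[h(0,t)\ge ck\Lambda(t/k)\big]\ge e^{-Ck}. \tag{12}$$

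Since $h(0,t)\ge0$, Eqs. (11) and (12) with $k=1$ give $\bar h\asymp\Lambda$ and $w\le C\Lambda$.

By Eq. (10), $k\Lambda(t/k)\ge ck^{1-\zeta_2}\Lambda(t)$. For one sufficiently large fixed $k$, Eq. (12) therefore gives $P[h(0,t)\ge2\bar h(t)]\ge c$. Hence $w\ge c\bar h$. With Lemma 1, this proves part (ii) of the Theorem.

### E. Correlation function

It remains to identify $\xi$ with the correlation length that is measured in simulations. Appendix B proves two estimates. First,

$$\big|C_2(r,t)-2w^2(t)\big|\le Cw^2(t)\,e^{-r/(8\xi(t))}. \tag{13}$$

Second, for each small $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large $t$,

$$C_2(r,t)\le C\sqrt\varepsilon\,w^2(t)\qquad\text{for }r\le c_\varepsilon\,\xi(t). \tag{14}$$

Equation (13) gives $\xi_a\le C\xi$, and Eq. (14) gives $\xi_a\ge c\xi$, with constants depending on $a$. This completes part (i).

## IV. Statistics of front fluctuations

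The front never recedes, so $\chi_t\ge-\bar h(t)/w(t)$. By part (ii), this bound is uniform in time. Any limiting distribution therefore vanishes to the left of a finite point. The bounds in Eq. (4) are Eq. (11) with $u=k+\ln B$ and Eq. (12), combined with $w\asymp\Lambda$. This proves part (iii).

We now prove the Corollary. Define

$$Q_t(k)=k\,w(t/k)/w(t),$$

which is at least $ck^{1-\zeta_2}$ by Eq. (10). Use Eq. (11) with $u=2k+\ln B$. Use Eq. (12) with $k$ replaced by $k'=\lfloor k/(2C)\rfloor$, noting that $k'\Lambda(t/k')\ge ck\Lambda(t/k)$. For $k$ above some $k_0$, the bounded shift $\bar h/w$ can be absorbed into the constants. We obtain, for large $t$,

$$P\big[\chi_t\ge CQ_t(k)\big]\le e^{-2k},\qquad P\big[\chi_t\ge cQ_t(k)\big]\ge e^{-k/2}.$$

Let $Q(k)$ be a quantile of the limit, so that $P(\chi>Q(k))\le e^{-k}\le P(\chi\ge Q(k))$. Convergence in distribution implies that, for each $k\ge k_0$ and all large $t$,

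$$Q(k)-1<CQ_t(k),\qquad Q(k)+1>cQ_t(k).$$

After increasing $k_0$, we thus have $Q_t(k)\asymp Q(k)$, with constants independent of $k$.

Multiply these estimates at the times $t,\,t/k,\,t/k^2,\dots$. It follows that every limit point $\beta'$ of $\ln w(t)/\ln t$ satisfies

$$\big|(1-\beta')\ln k-\ln Q(k)\big|\le C.$$

Letting $k\to\infty$ shows that the limit point is unique. Hence $\beta$ exists, $\beta\le\zeta_2<1$, and $Q(k)\asymp k^{1-\beta}$. Inverting the last relation proves the Corollary. ∎

## V. Discussion

Table I compares our results with earlier ones.

**Table I.** Properties of one-dimensional fronts at depinning. The numerical values refer to different models of the qKPZ class. The last entry assumes that the distribution converges, as observed in Ref. [9].

| Quantity | Earlier work | Proved here for Eq. (2) |
|---|---|---|
| $z$ | $1$ [3,4,7]; $1.01(2)$ [5]; $1.10(2)$ [8]; $1.016(7)$ [9] | $z\ge1+\kappa$ |
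| $\beta$ | $\beta=\alpha$ [3,4]; $0.6290(6)$ [9] | $\beta=\alpha/z<\alpha$ |
| $\beta+\delta$ | $0.991(1)$ [9] | $1$ |
| Left tail | $\eta_-=7.31(14)$ [9] | finite lower edge |
| Right tail | $\eta_+=2.03(4)$ [9] | $\eta_+=1/(1-\beta)$ |

The inequality $z>1$ supports the objection of Ref. [8] to the argument of Ref. [7]. It does not confirm the value $1.10(2)$, which was obtained from avalanches in another model. Our $\kappa$ is built from box-crossing constants and is not a useful numerical estimate. The data of Ref. [9] are consistent with a small excess of $z$ over one. They do not establish its sign, however, since their $\beta$ lies below $\alpha\approx0.6326$ while their $1-\delta=0.638(1)$ lies above it.

For $\beta\approx0.63$, the Corollary gives $\eta_+\approx2.7$, well above the fitted value. The relation $\eta_+=1/(1-\beta)$ is familiar from time-dependent noise [10]; our result is that it survives at depinning. We suggest, without proof, that the discrepancy is preasymptotic. The natural variable in Eq. (4) is $h/w=\chi+\chi_0$, with $\chi_0=\bar h/w$. If $-\ln P\propto(\chi+\chi_0)^{\eta_+}$, a fit in $\chi$ returns the smaller local exponent $\eta_+\chi/(\chi+\chi_0)$. Similarly, the large fitted $\eta_-$ and the sharp left edge seen in Ref. [9] are what a finite lower edge would produce.

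The closest rigorous work concerns the static geometry of DP. Reference [13] proves strict subadditivity for the mean of the positive part of $R_n$. Spece [19] derives the scale comparisons in Eqs. (6) and (7), and proves that the edge is superdiffusive. Our argument requires the bound $\mu_n\ge cW_n$ on the signed mean, which Lemma 1 supplies. Distances in a related oriented medium, the half-orthant model, were studied in Ref. [20]. We know of no earlier proof of a superlinear crossing time at depinning.

The bound on $\beta$ extends to slower rules in the same medium. Suppose that a nondecreasing front starts flat and that each update is at most the right side of Eq. (2). An example is a rule in which columns wait for lagging neighbors. Since Eq. (2) is monotone, such a front stays below $h$. Its mean height and roughness are then at most $C\Lambda(t)$, so its growth exponent is at most $\alpha/(1+\kappa)$.

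Our proofs do not cover Eq. (1), the automaton of Ref. [9], or the site model of Ref. [3]. Transferring the conclusions to them rests on the universality that is assumed in those works. The proofs are also planar and say nothing about $d=2$.

## VI. Summary and conclusions

For the one-dimensional bond DPD automaton at depinning, we have proved the following.

- The correlation length extracted from $C_2(r,t)$ grows at most as $t^{1/(1+\kappa)}$ with $\kappa>0$. The prediction $z=1$ is false for this model.
- The mean height, the roughness, and the DP width at the correlation length agree up to constant factors. Hence $\alpha=\beta z$ and $\beta+\delta=1$ whenever the exponents exist.
- The rescaled fluctuations have a finite lower edge, and their right tail obeys the matching bounds of Eq. (4). If their distribution converges, its right tail exponent is exactly $1/(1-\beta)$.

The value of $z$ and the convergence of the distribution remain open.

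## Appendix A: Box-crossing estimates

Consider a box of transverse width $m$ and time length $n$ in critical bond DP. Let $V(m,n)$ be the probability that an open path crosses it in the time direction. Let $H(m,n)$ be the probability of a crossing in a given transverse direction.

Theorem 1.3 of Ref. [13] provides integers $w_n$ and $c>0$ such that, for large $n$,

$$V(w_n,3n)\ge c,\qquad H(w_n,3n)\le1-c.$$

Remark 2.5 of the same paper gives $V(\Delta w_n,n)\le1-c(\Delta)$, with $c(\Delta)>0$, for every fixed $\Delta>1$.

Let $W_n$ be the least even integer larger than $w_n$. The box $[0,3n]\times[0,W_n]$ contains $[0,3n]\times[1,1+w_n]$, whose corner lies on the barrier lattice. This gives (B1) and the upward case of (B3). The downward case follows by reflection. Since $4W_n+1\le13w_n$, the remark gives (B2).

*Growth of $W_n$.* Fix a power of two $k$ with $(1-p)^k<p$.

If $n\le N$, Eq. (5) shows that $[0,n]\times[0,kW_N]$ is spanned with probability greater than $1-p$. By (B2), $4W_n<kW_N$.

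If $N\ge kn$, then (B2) and independence show that $[0,3N]\times[0,4W_n]$ is spanned with probability at most $(1-p)^k<p$. By (B1), $W_N>4W_n$.

Iterating the second inequality, and using the first for the remaining factor, gives the first bound in Eq. (6).

*Tails of $G_n$.* Equation (5) gives $P(G_n\ge kW_n)\le(1-p)^k$ for every integer $k\ge1$.

If $G_n<-kW_n$, the envelope traverses downward each of the $k$ boxes $[0,n]\times[-(j+1)W_n,-jW_n]$, with $0\le j<k$. By (B3), this has probability at most $(1-p)^k$. The second bound in Eq. (6) follows.

*Finiteness of $\tau_n$.* Apply the last argument in the strip $[0,n-1]$. With probability at least $1-(1-p)^A>1/2$, a walk in this strip reaches column $n-1$ at a height $\ge-AW_n$. That height is odd, so one more descent completes an $n$-crossing with gain at least $-AW_n$. Hence $P(T_n<\infty)>\varepsilon_0$.

## Appendix B: Correlation function

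We omit the argument $t$ from $h$, $\xi$, and $\Lambda$.

*Proof of Eq. (13).* For even $x$, write

$$h(x)=2\sum_{H=2,4,\dots}I_H(x),\qquad I_H(x)=\mathbf 1\{h(x)\ge H\}.$$

Let $I_H'(x)$ be the same indicator computed using only walks confined to $[x-r/2,x+r/2]$. If $I_H\ne I_H'$, some self-avoiding walk that realizes $I_H$ leaves this interval.

Reflect and reverse it as in Sec. III D, and apply Lemma 4 to the fast class at scale $2\xi$. Here $m'=0$, $y\ge0$, and $m>r/(4\xi)-1$. Therefore

$$P(I_H\ne I_H')\le Ce^{-r/(4\xi)}.$$

The variables $I'_H(0)$ and $I'_{H'}(r)$ are independent, so

$$\big|\operatorname{Cov}\big(I_H(0),I_{H'}(r)\big)\big|\le Ce^{-r/(4\xi)}.$$

By Eq. (11), this covariance is also at most $Ce^{-c(H+H')/\Lambda}$ in absolute value. Take the geometric mean of the two bounds and sum over $H$ and $H'$. This gives

$$\big|\operatorname{Cov}\big(h(0),h(r)\big)\big|\le C\Lambda^2e^{-r/(8\xi)},$$

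which is Eq. (13).

*Proof of Eq. (14).* For large $t$, choose an even $\Delta\in[\varepsilon\Lambda,2\varepsilon\Lambda]$ and put $J=\lceil\varepsilon^{-2}\rceil$. By Eq. (11), $P[h(0)>J\Delta]\le C\varepsilon$.

Let $\ell=\xi/D_\varepsilon$, where $D_\varepsilon$ is a large power of two. By Eqs. (5) and (6), with probability at least $1-\varepsilon$ all the boxes $[-\ell,\ell]\times[j\Delta,(j+1)\Delta]$ with $0\le j\le J$ are spanned.

Suppose that these boxes are spanned, that $h(0)\le J\Delta$, and that $h(0)-h(r)\ge2\Delta$ for some even $0<r\le\ell$. Put $j=\lceil h(r)/\Delta\rceil$. Then $h(r)\le j\Delta$ and $(j+1)\Delta\le h(0)$.

Take a walk of duration at most $t$ from height $\le0$ to $(0,(j+1)\Delta)$. Consider its portion starting from its last cell of height $\le j\Delta$. Because of the barrier, this portion cannot stay within $[-\ell,\ell]$. Hence $h>j\Delta$ on all of $[0,\ell]$ or on all of $[-\ell,0]$. The first alternative is excluded by $h(r)\le j\Delta$.

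So the set $\{x:h(x)>j\Delta\}$ has a maximal run of more than $\ell$ columns whose right end lies in $[0,r)$. The right ends of such runs are more than $\ell$ apart. By invariance under even translations, this event has probability at most $1/\lfloor\ell/r\rfloor\le2r/\ell$ for each $j$.

Summing over $j$ and using reflection symmetry, we find for $r\le\varepsilon^3\ell$ that

$$P\big[|h(0)-h(r)|\ge2\Delta\big]\le C\varepsilon+4(J+1)r/\ell\le C\varepsilon.$$

Finally, $\langle h(0)^4\rangle\le C\Lambda^4$ by Eq. (11). The Cauchy-Schwarz inequality gives $C_2(r,t)\le4\Delta^2+C\sqrt\varepsilon\,\Lambda^2$. Since $w\asymp\Lambda$, this is Eq. (14). ∎
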